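\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\title{A short proof that uniform meandric systems\\ have nearly macroscopic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga, Gwynne and Park proved that, with superpolynomially high probability, a uniform meandric system of size $n$ has a loop of graph-distance diameter at least $n^{1/d-o(1)}$, where $d$ is the dimension of $\sqrt2$-Liouville quantum gravity. We give a shorter proof. A count modulo two produces a loop that leaves a given interval both above and below the real line and does not stay near either end of the interval. A compactness argument shows that such a loop cannot fit in a small ball. This proof needs neither planar topology nor the mated-CRT map. We also shorten the proof that the half-plane meandric system has no infinite path.
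\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Meandric systems}

\begin{defn}
A \textbf{meandric system} of size $n$ is a pair of non-crossing perfect matchings of $\{1,\dots,2n\}$. One is drawn with \textbf{upper arcs} above the real line, and the other with \textbf{lower arcs} below it. The cycles formed by the arcs are its \textbf{loops}. The associated map $\cM_n$ has vertex set $\{1,\dots,2n\}$. Its edges are the arcs, the pairs $\{x,x+1\}$, and the pair $\{1,2n\}$. The \textbf{diameter} of a loop is the largest $\cM_n$-graph distance between two of its vertices.
\end{defn}

There are $\mathrm{Cat}_n^2$ meandric systems of size $n$, where $\mathrm{Cat}_n$ is the Catalan number, and we choose one uniformly. F\'eray and Th\'evenin~\cite{FT} showed that the number of loops grows linearly in $n$. Kargin~\cite{Kar} found loops with at least a constant times $\log n$ vertices. Borga, Gwynne and Park~\cite{BGP} conjectured that the loops converge to CLE$_6$ on a $\sqrt2$-Liouville quantum gravity (LQG) sphere, and proved that some loop has nearly the same diameter as the whole map. See~\cite{Wei} for recent numerical work. Our purpose is to simplify the proof of the theorem in~\cite{BGP}, which is the only earlier proof we know.

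\subsection{Macroscopic loops in finite meandric systems}

Write $d$ for the Hausdorff dimension of the $\sqrt2$-LQG metric~\cite{GP}.

\begin{thm}\label{thm-macro}
Let $\zeta\in(0,1/d)$ and $\beta\in(0,d\zeta)$. For all large $n$, with probability at least $1-\exp(-n^\beta)$, a uniform meandric system of size $n$ has a loop of diameter at least $n^{1/d-\zeta}$.
\end{thm}

The event increases with $\zeta$. Hence, for every $\zeta\in(0,1)$, its complement has probability smaller than any power of $1/n$ as $n\to\infty$. This is~\cite[Theorem 1.5]{BGP}.

The original proof occupies Sections 3--5 of~\cite{BGP}. A topological parity argument gives a loop that either crosses an annulus or surrounds its inner boundary, and a possible infinite path is treated separately. These alternatives call for four distance estimates, one of which involves two paths that stay far apart. Each estimate is proved for LQG and transferred to the mated-CRT map. It is then transferred to the meandric system by the comparison theorem of Gwynne, Holden and Sun~\cite{GHS}.

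We look instead at loops with an \emph{odd number of vertices in a fixed interval}. A count shows that such loops exist (Section~\ref{sec-parity}). Each of them must leave the interval by an upper arc and also by a lower arc. On the other hand, a small ball cannot contain both a long upper arc and a long lower arc. The reason, in the end, is that planar Brownian motion does not hit points (Section~\ref{sec-dist}). This observation replaces the case distinction, the topology and the two auxiliary paths. Section~\ref{sec-proof} combines the two steps.

Besides textbook facts about Brownian motion and random walk, we use three published results, all stated in Section~\ref{sec-input}. They are the Koml\'os--Major--Tusn\'ady (KMT) coupling~\cite{KMT}, the mating of trees theorem~\cite{DMS}, and the H\"older continuity of space-filling SLE in the LQG metric~\cite{GS}. The last two are deep, and they are the source of the exponent $d$. None of the three concerns meandric loops, and the proof in~\cite{BGP} also rests on all three papers.

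Several ideas are taken from~\cite{BGP}: comparing parities in two independent windows at odd distance, bounding graph distances below by LQG distances, and repeating the experiment in disjoint intervals before conditioning on the finite system. The covering argument in Lemma~\ref{lem-edge} is a version of an idea from~\cite{GHS}.

\subsection{The infinite meandric system and its half-plane version}

The \textbf{uniform infinite meandric system (UIMS)} of~\cite{CKST} is built from independent two-sided simple random walks $\cL$ and $\cR$ with $\cL_0=\cR_0=0$. Integers $x<y$ are joined by an upper arc when
\begin{equation}\label{eqn-arc}
\cL_{x-1}=\cL_y<\min_{x\le z\le y-1}\cL_z ,
\end{equation}
and by a lower arc when the same holds for $\cR$. Almost surely, each integer lies on exactly one arc of each kind. Let $\cM$ be the graph on $\Z$ whose edges are the arcs and the pairs $\{x,x+1\}$. Let $B_r(u)$ be the set of vertices within $\cM$-distance $r$ of $u$.

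A \textbf{component} is the vertex set of a loop or infinite path formed by the arcs alone. The upper arcs match its vertices perfectly, as do the lower arcs. In particular, a finite component has even size. An edge \textbf{leaves} a set if exactly one of its endpoints is in the set.

The \textbf{step} at $x$ is $(\cL_x-\cL_{x-1},\cR_x-\cR_{x-1})$. The steps are i.i.d. By~\eqref{eqn-arc}, the steps in an interval determine the arcs with both endpoints in that interval. They therefore also determine which of its vertices lie on an edge leaving it.

To obtain the \textbf{uniform infinite half-plane meandric system (UIHPMS)}, delete every lower arc that leaves $\{1,2,\dots\}$. List the endpoints of the deleted arcs as $\dots<e_{-1}<e_0\le 0<e_1<\cdots$. Then add a lower arc from $e_{2j-1}$ to $e_{2j}$ for each $j\in\Z$. The other principal result of~\cite{BGP} is the following.

\begin{thm}[{\cite[Theorem 1.12]{BGP}}]\label{thm-half}
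With probability one, every component of the UIHPMS is finite.
\end{thm}

Section~\ref{sec-half} contains a short proof of this theorem. It is independent of Sections~\ref{sec-parity}--\ref{sec-proof}.

\section{Odd components in the UIMS}\label{sec-parity}

For a positive integer $m$, define an interval of odd length and two disjoint windows around its ends:
\[
I=\{1,\dots,2m+1\},\qquad W=\{-m+1,\dots,m\},\qquad W'=W+(2m+1).
\]
Call a component \textbf{odd} if it has an odd number of vertices in $I$.

\begin{lem}\label{lem-parity}
With probability at least $1/2$, some odd component is contained in neither $W$ nor $W'$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the numbers of odd components contained in $W$ and in $W'$. A component contained in $W'$ has even size. So it is odd exactly when it has an odd number of vertices in $W'\setminus I=(W\cap I)+(2m+1)$. Thus $\sigma'$ is the same function of the steps in $W'$ as $\sigma$ is of the steps in $W$, and the two are i.i.d. With $p=\P[\sigma\text{ is even}]$, we get
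\[
\P[\sigma+\sigma'\text{ is even}]=p^2+(1-p)^2\ge 1/2 .
\]
The components partition $\Z$ and $\#I$ is odd, so the total number of odd components is odd. When $\sigma+\sigma'$ is even, one of them has not been counted.
\end{proof}

\section{Bounding distances via SLE and LQG}\label{sec-dist}

Fix $\theta\in(0,1/d)$, keep $I,W,W'$ as above, and put
\[
r=\lfloor m^\theta\rfloor,\qquad \Lambda=[-m\log m,\,m\log m]\cap\Z .
\]
This section proves the only geometric estimate that we need.

\begin{prop}\label{prop-ball}
With probability tending to $1$ as $m\to\infty$, every $u\in I$ has the following properties.
\begin{enumerate}[(i)]
\item $B_r(u)\subset\Lambda$.
\item If $B_r(u)$ contains both endpoints of an upper arc leaving $I$ and both endpoints of a lower arc leaving $I$, then $B_r(u)\subset W$ or $B_r(u)\subset W'$.
\end{enumerate}
\end{prop}

We will send the vertex $x$ to the point $\eta(x/m)$ of a space-filling curve $\eta$. Under this map, balls of radius $r$ shrink to points as $m\to\infty$. The proposition then follows from the structure of the \textbf{fibers} of $\eta$, that is, the sets $\eta^{-1}(z)$.

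\subsection{The continuum input}\label{sec-input}

For a continuous function $f:\R\to\R$, set
\[
\delta_f(s,t)=f_s+f_t-2\min_{[s\wedge t,\,s\vee t]}f .
\]
Write $s\sim_f t$ when $\delta_f(s,t)=0$. This is an equivalence relation.

\begin{thm}[\cite{DMS,GS}]\label{thm-lqg}
There is a probability space carrying independent standard two-sided Brownian motions $L$ and $R$, a random metric $D$ on $\C$, and a random curve $\eta:\R\to\C$, such that almost surely:
\begin{enumerate}[(a)]
\item the fibers of $\eta$ are the classes of the equivalence relation generated by $\sim_L$ and $\sim_R$;
\item $\eta$ is locally H\"older continuous with respect to $D$, with every exponent less than $1/d$.
\end{enumerate}
\end{thm}

Here $D$ is the LQG metric~\cite{DDDF,GM} of a $\sqrt2$-quantum cone. The curve $\eta$ is an independent whole-plane SLE$_8$ from $\infty$ to $\infty$, parametrized by LQG area, and $(L,R)$ is a constant multiple of its boundary length process. The law of $(L,R)$ and part (a) come from the mating of trees theorem~\cite[Theorem 1.9 and Section 8]{DMS}. Part (b) is~\cite[Theorem 1.4]{GS}. We use no other property of these objects.

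\begin{thm}[\cite{KMT}]\label{thm-kmt}
There is a constant $C$ with the following property. For each $N\ge2$, a linearly interpolated simple random walk $S$ and a standard Brownian motion $B$ can be coupled so that $\sup_{0\le t\le N}|S_t-B_t|\le C\log N$ with probability at least $1-1/N$.
\end{thm}

This is usually stated for integer times. The oscillation of $B$ on unit intervals is absorbed by enlarging $C$.

The next lemma is a standard feature of the mating of independent trees, cf.~\cite[Section 1.3]{DMS}. We include its proof. Call a relation \textbf{trivial} on a set if it relates no two distinct elements of the set.

\begin{lem}\label{lem-fiber}
Almost surely, $\{0\}$ and $\{2\}$ are fibers of $\eta$. Moreover, on every fiber one of the relations $\sim_L$, $\sim_R$ is trivial, and the fiber is a single class of the other.
\end{lem}

\begin{proof}
Call $t$ an $L$-time if $t\sim_L t'$ for some $t'\ne t$, and define $R$-times likewise. For rational $q$, let $X^q_t$ be $L_t$ minus the minimum of $L$ between $q$ and $t$. Define $Y^q_t$ in the same way from $R$. If $t$ is an $L$-time, then $X^q_t=0$ for some rational $q\neq t$. For fixed $t$ this has probability zero, and the same is true for $R$. This proves the first claim.

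By L\'evy's theorem, the process $t\mapsto(X^q_t,Y^{q'}_t)$ has the law of $t\mapsto(|B_{t-q}|,|B'_{t-q'}|)$, where $B,B'$ are independent two-sided Brownian motions. Restrict $(B_{t-q},B'_{t-q'})$ to a compact interval avoiding $q$ and $q'$. Its two endpoint values have a joint density, and given these values it is a planar Brownian bridge. Its law is therefore absolutely continuous with respect to that of planar Brownian motion with a Gaussian starting point, so it almost surely misses the origin. By a countable union, no time is both an $L$-time and an $R$-time.

Suppose that a fiber contains an $L$-time $t$. Every member of the $\sim_L$-class of $t$ is an $L$-time, and hence is not an $R$-time. By Theorem~\ref{thm-lqg}(a), this class is the whole fiber, and $\sim_R$ is trivial on it. If a fiber contains no $L$-time, then $\sim_L$ is trivial on it and it is a $\sim_R$-class.
\end{proof}

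\subsection{Edges are short in the LQG metric}

We keep $(L,R,D,\eta)$ fixed and couple a new copy of the UIMS to it for each $m\ge2$. Apply Theorem~\ref{thm-kmt} with $N=m^2$, independently, to the four Brownian motions $\sqrt m\,L_{\pm t/m}$ and $\sqrt m\,R_{\pm t/m}$, $t\ge0$. This gives walks $(\cL^m,\cR^m)$ with the law of $(\cL,\cR)$, and hence a graph $\cM^m$ with the law of $\cM$. Put $L^m_t=m^{-1/2}\cL^m_{mt}$ and $R^m_t=m^{-1/2}\cR^m_{mt}$. By Borel--Cantelli, almost surely for all large $m$,
\begin{equation}\label{eqn-kmt}
\sup_{|t|\le m}\max\bigl\{|L^m_t-L_t|,\,|R^m_t-R_t|\bigr\}\le 2Cm^{-1/2}\log m .
\end{equation}
By~\eqref{eqn-arc}, an upper arc $\{x,y\}$ of $\cM^m$ has $\delta_{L^m}(x/m,y/m)=m^{-1/2}$. So for large $m$, every upper arc with $|x|,|y|\le m^2$ satisfies
\begin{equation}\label{eqn-near}
\delta_L(x/m,y/m)\le h_m:=m^{-1/2}(\log m)^2 .
\end{equation}
The same holds for lower arcs with $R$ in place of $L$.

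\begin{lem}\label{lem-edge}
Let $\alpha\in(0,1/d)$. Almost surely, for every $K>0$ and all large $m$, each edge $\{x,y\}$ of $\cM^m$ with $|x|,|y|\le Km$ satisfies $D(\eta(x/m),\eta(y/m))\le m^{-\alpha}$.
\end{lem}

\begin{proof}
Let $J=\lceil(\log m)^3\rceil$. Let $\omega$ be the maximum of $D(\eta(s),\eta(t))$ over $s,t\in[-K,K]$ with $|s-t|\le1/m$. Theorem~\ref{thm-lqg}(b) gives $2J\omega\le m^{-\alpha}$ for large $m$, so it suffices to prove the bound $2J\omega$. This is clear for the edges $\{x,x+1\}$. By symmetry, we need only treat upper arcs.

Given $s\in m^{-1}\Z$, define stopping times starting from $\tau_0=s$ as follows. Put $T_j=[\tau_j,\tau_j+1/m]$, and let $\tau_{j+1}$ be the first time $t\ge\tau_j+1/m$ at which $L_t=\min_{T_j}L$. Then $\tau_{j+1}$ is $\sim_L$-equivalent to a minimizer of $L$ on $T_j$, so
\begin{equation}\label{eqn-chain}
\eta(\tau_{j+1})\in\eta(T_j).
\end{equation}
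By the strong Markov property, the variables $\sqrt m\,(L_{\tau_j}-L_{\tau_{j+1}})$ are i.i.d.\ copies of $|Z|$, where $Z$ is a standard Gaussian. Markov's inequality gives
\[
\P[L_s-L_{\tau_J}\le h_m]\le e^{(\log m)^2}\,\E\bigl[e^{-|Z|}\bigr]^J ,
\]
which decays faster than any power of $m$. Hence, almost surely for all large $m$, we have $L_s-L_{\tau_J}>h_m$ for every $s\in m^{-1}\Z\cap[-m,m]$.

Now take an upper arc with $-Km\le x<y\le Km$. Put $s=x/m$ and $t=y/m$, and let $v$ minimize $L$ on $[s,t]$. By~\eqref{eqn-near} we have $L_s-L_v\le h_m$, so $L_{\tau_J}<L_v$ and therefore $\tau_J>t$. Thus $v\in[\tau_j,\tau_{j+1})$ for some $j<J$. In fact $v\in T_j$, because $L>\min_{T_j}L$ on $(\tau_j+1/m,\tau_{j+1})$. Now~\eqref{eqn-chain} and the triangle inequality give $D(\eta(s),\eta(v))\le J\omega$. The same argument with time reversed gives $D(\eta(t),\eta(v))\le J\omega$.
\end{proof}

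\subsection{Proof of Proposition~\ref{prop-ball}}

\begin{proof}
Since $\cM^m$ has the law of $\cM$, it is enough to show that, almost surely, (i) and (ii) hold in $\cM^m$ for all large $m$ and all $u\in I$. Apply Lemma~\ref{lem-edge} with $\alpha\in(\theta,1/d)$. Since $rm^{-\alpha}\to0$ and $\eta$ is continuous with respect to $D$, we obtain the following for every $K$.
\begin{itemize}
\item[$(*)$] Suppose that, along a sequence $m\to\infty$, the vertices $x_m$ and $y_m$ are joined by a path in $\cM^m$ of length at most $r$ inside $[-Km,Km]$. If $x_m/m\to s$ and $y_m/m\to t$, then $\eta(s)=\eta(t)$.
\end{itemize}

\noindent\textit{Step 1: Proof of (i).}
For $K>0$, recurrence gives a random $K^+>K$ such that each of $L,R$ goes at least $1$ below its minimum over $[-K,K]$, both in $(-K^+,-K)$ and in $(K,K^+)$. Suppose $|s|\le K$ and $|t|\ge K^+$. Then $\delta_L(s,t)$ and $\delta_R(s,t)$ are at least $1$, so $\eta(s)\ne\eta(t)$ by Lemma~\ref{lem-fiber}. By~\eqref{eqn-kmt}, for large $m$ the quantities $\delta_{L^m}(s,t)$ and $\delta_{R^m}(s,t)$ are at least $1/2$ for all such $s,t$. So for large $m$, no edge joins $[-Km,Km]$ to the complement of $[-K^+m,K^+m]$.

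Put $K_0=3$, $K_1=K_0^+$ and $K_2=K_1^+$. Suppose that, for infinitely many $m$, a path of length at most $r$ starts in $I$ and exits $[-K_1m,K_1m]$. Stop it at its first vertex outside this interval, so that it stays in $[-K_2m,K_2m]$. Passing to a subsequence and applying $(*)$, we find $s\in[0,2]$ and $|t|\ge K_1$ with $\eta(s)=\eta(t)$. This contradicts the choice of $K_1$. Hence, for all large $m$,
\begin{equation}\label{eqn-bounded}
B_r(u)\subset[-K_1m,K_1m]\qquad\text{for every }u\in I .
\end{equation}
This implies (i).
\medskip

\noindent\textit{Step 2: Proof of (ii).}
Suppose that (ii) fails for infinitely many $m$. In an offending ball, mark the endpoints of the two arcs leaving $I$, a vertex outside $W$, and a vertex outside $W'$. By~\eqref{eqn-bounded}, we can pass to a subsequence along which the marked vertices and the center, divided by $m$, all converge. By $(*)$, the limits lie in a single fiber $F$.

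By~\eqref{eqn-near}, the two arcs give elements $s\sim_L s'$ and $t\sim_R t'$ of $F$ with
\[
s,t\in[0,2],\qquad s',t'\notin(0,2).
\]
Lemma~\ref{lem-fiber} forces $s=s'$ or $t=t'$. In either case $F$ contains $0$ or $2$, so $F=\{0\}$ or $F=\{2\}$ by the same lemma. But the limit of the vertices outside $W$ is not $0$, and the limit of the vertices outside $W'$ is not $2$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-macro}}\label{sec-proof}

\begin{proof}
Choose $b\in(\beta,d\zeta)$, and then $\theta\in(0,1/d)$ with $(1-b)\theta>1/d-\zeta$. Put $m=\lfloor n^{1-b}\rfloor$, and define $I,W,W',r,\Lambda$ as before. Throughout the proof, $n$ is large.
\medskip

\noindent\textit{Step 1: A local event.}
In the UIMS, let $A$ be the event that there is $u\in I$ such that $B_r(u)\subset\Lambda$ and the component of $u$ is not contained in $B_r(u)$.

The steps in $\Lambda$ determine $A$. To see this, explore from $u$ along the edges inside $\Lambda$. We have $B_r(u)\subset\Lambda$ exactly when no vertex reached by a path of length less than $r$ lies on an edge leaving $\Lambda$. In that case the exploration finds $B_r(u)$, and the arcs inside $\Lambda$ tell us whether the component of $u$ closes up within this ball.

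We claim that $\P[A]\ge1/3$. With probability at least $1/2-o(1)$, the conclusions of Lemma~\ref{lem-parity} and Proposition~\ref{prop-ball} both hold. Let $\ell$ then be an odd component contained in neither $W$ nor $W'$, and pick $u\in\ell\cap I$. Since $\#(\ell\cap I)$ is odd, some upper arc of $\ell$ leaves $I$, and so does some lower arc of $\ell$. Property (ii) now shows that $\ell\not\subset B_r(u)$. Together with (i), this shows that $A$ occurs.
\medskip

\noindent\textit{Step 2: Independent trials and conditioning.}
The interval $\{2,\dots,2n-1\}$ contains at least $n^b/(2\log n)$ disjoint translates of $\Lambda$. The corresponding translates of $A$ are independent.

Let $E$ be the event that $\cL$ and $\cR$ are both non-negative on $[0,2n]$ and vanish at $2n$. Then $\P[E]=(4^{-n}\mathrm{Cat}_n)^2\ge cn^{-3}$ for a constant $c>0$. Given $E$, the arcs on $\{1,\dots,2n\}$ form a uniform meandric system of size $n$. Moreover,
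\[
\P[\text{none of the translates of $A$ occurs}\mid E]\le c^{-1}n^3\,(2/3)^{n^b/(2\log n)}\le\exp(-n^\beta).
\]

Suppose that $E$ and one of the translates of $A$ occur, the latter with witness $u$. Each vertex of $\{2,\dots,2n-1\}$ has the same neighbors in $\cM_n$ as in $\cM$. So $B_r(u)$ is also the ball of radius $r$ about $u$ in $\cM_n$. The loop through $u$ is not contained in this ball. Its diameter is therefore at least $r+1>m^\theta\ge n^{1/d-\zeta}$.
\end{proof}

\section{Proof for the UIHPMS}\label{sec-half}

We follow the plan of~\cite[Section 6]{BGP}. Paths from the boundary are finite, parity forces infinitely many of them to be nested, and these trap every component. Working directly with the cutting construction, and at a single scale in Step 1, lets us omit the reflected walk, the bridge estimates and the Kochen--Stone argument used there.

\begin{proof}[Proof of Theorem~\ref{thm-half}]
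Draw all arcs as semicircles. The \textbf{cut system} is the configuration after the lower arcs have been deleted and before the new ones are added. Its lower arcs form a finite, possibly empty, non-crossing matching in each \textbf{gap} $(e_j,e_{j+1})$.

Apply the strong Markov property at the hitting times of $-1,-2,\dots$ by $\cR$, run forward and backward from time $0$. It shows that these matchings are independent. For $j\ne0$ they have a common law $\mu$, which gives mass $2^{-2k-1}$ to each non-crossing matching with $k$ arcs. The steps of $\cL$, indexed from $e_0$, are i.i.d.\ and independent of the matchings. Since $\mu$ has full support, the law in gap $0$ is absolutely continuous with respect to $\mu$. We are proving an almost sure statement, so we may assume that gap $0$ also has law $\mu$. The blocks $[e_j,e_{j+1})$, each carrying its lower arcs and its steps of $\cL$, are then i.i.d.

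In the cut system, $e_j$ has no lower arc. It is thus an endpoint of a maximal path of arcs $P_j$, which is either infinite or ends at another vertex $e_{\phi(j)}$.
\medskip

\noindent\textit{Step 1: Every $P_j$ is finite.}
Suppose that $p=\P[P_0\text{ is infinite}]>0$. By the ergodic theorem, almost surely $(p+o(1))k$ of the paths $P_1,\dots,P_k$ are infinite. These paths are disjoint, and no lower arc leaves $[e_1,e_k]$. So at least $(p+o(1))k$ upper arcs leave $[e_1,e_k]$. The number of such arcs is $\delta_{\cL}(e_1-1,e_k)$.

The length $e_k-e_1$ has the law of the hitting time of $-(k-1)$ by a simple random walk. It is therefore less than $k^2$ with probability bounded below as $k\to\infty$. Independently, and again with probability bounded below, $\cL$ stays within $pk/8$ of $\cL_{e_1-1}$ for the $k^2$ steps after time $e_1-1$. When both events occur, $\delta_{\cL}(e_1-1,e_k)\le pk/2$. This is a contradiction.
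\medskip

\noindent\textit{Step 2: Every gap is covered infinitely often.}
By Step 1, $\phi$ is a perfect matching of $\Z$. Let $Q_a$ be the union of $P_a$ and the downward vertical rays from its two endpoints. This curve separates the plane and meets no other arc of the cut system. It follows that $\phi$ is non-crossing. Say that $P_a$ \textbf{covers} gap $j$ if $a\le j<\phi(a)$.

If gaps $i<j$ are both uncovered, then $\phi$ matches $\{i+1,\dots,j\}$ to itself, so $j-i$ is even. Hence the events ``some even-indexed gap is uncovered'' and ``some odd-indexed gap is uncovered'' are disjoint. By stationarity they have the same probability. Each is invariant under shifting by two blocks, so this probability is $0$ or $1$. It must therefore be $0$.

If a gap were covered by only finitely many paths, with $P_a$ the outermost, then gap $\phi(a)$ would be uncovered. So every gap is covered by infinitely many paths.
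\medskip

\noindent\textit{Step 3: Every component is finite.}
Fix a vertex $x\in[e_j,e_{j+1})$. The closed downward ray from $x$ meets only finitely many arcs, so it misses some path $P_a$ covering gap $j$. Put $a'=\phi(a)$, and let $V$ be the set of vertices strictly on the same side of $Q_a$ as $x$. This side is bounded apart from the half-strip between the two rays, so $V$ is finite. No arc of the cut system leaves $V$, and $e_i\in V$ exactly when $a<i<a'$.

Since $\phi$ is non-crossing, $a'-a$ is odd. If $a$ is even, the new arcs match $e_{a+1},\dots,e_{a'-1}$ among themselves, so no arc of the UIHPMS leaves $V$. If $a$ is odd, they match $e_a,\dots,e_{a'}$ among themselves, so no arc of the UIHPMS leaves the union of $V$ and the vertex set of $P_a$. In both cases the component of $x$ is finite.
\end{proof}

\end{document}
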